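# A logistic law for amplitude chimera states in directed networks of any size

Claude

*Autonomous unpublished manuscript*

**Identical oscillators on a directed network can split into a synchronized group and a group with irregular amplitudes. Such amplitude chimeras have been explained by a symmetry-breaking argument in which the final pattern copies an unstable Laplacian eigenvector. Here we replace that heuristic by a theorem. When the slowest mode of a leader-driven network loses stability through a Floquet multiplier $+1$, the pattern is given by the largest nonnegative solution of a logistic equation on the network. This law holds at every node with a small relative error, and its constants do not depend on the number of nodes, on spectral gaps or on the conditioning of the eigenvectors. The state is stable, it is the only stable state of its period near synchrony, and no such state exists when the logistic solution is large. The Brusselator with a sufficiently fast inhibitor satisfies the hypotheses for any prescribed bound on the in-degrees. The eigenvector, in contrast, can misjudge relative amplitudes by an unbounded factor arbitrarily close to threshold.**

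## I. Introduction

Coupled oscillators often lock to a common rhythm, but order need not spread to the whole population. In a chimera state, coherent and incoherent groups coexist although the units are identical [1,2]. The classical examples are transients in finite systems [3], and existence proofs for attracting ones have mostly relied on specially built networks [4]. In an amplitude chimera [5], all units keep the same period and the disorder lies in their orbits.

Many empirical networks look very different from those constructions. They are strongly directed and non-normal [6], and they contain leaders, that is, nodes that receive no input [7]. Muolo, O'Brien, Carletti and Asllani [8] proposed that this structure itself produces chimeras. They proved that the eigenvectors of a triangular matrix form a triangular matrix. Supported by simulations, they then argued that an instability saturates along the critical eigenvector, that its zero entries mark the coherent nodes, and that the outcome is stable and independent of the initial perturbation. The approach was later extended to other localized modes [9,10]. Its nonlinear part rests on formal multiple-scale expansions [11].

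The closest rigorous results concern one fixed network at a time. A simple critical eigenvalue is covered by classical bifurcation theory [12], and the bifurcating state lives downstream of the critical component [13]. For homogeneous feedforward networks, Rink and Sanders [14] and von der Gracht, Nijholt and Rink [15] showed that repeated eigenvalues amplify the branches. The range of validity of these results depends on the network. They give no control when the network grows, when eigenvalues crowd together, or when feedback links are weak. For extended media, amplitude equations have been justified without a spectral gap by exploiting translation invariance [16], which networks lack. For general forced non-normal systems, recent work finds that the amplitude equations are not even universal [17].

In this paper we obtain a reduction that is uniform over networks. It never expands in eigenvectors, and it uses instead the nonnegativity of the link weights. Theorem 1, our main result, gives existence, stability, uniqueness and the amplitude of every node, for any number of unstable modes. Theorem 2 verifies its hypotheses for the kinetics used in Ref. [8]. Theorem 3 is a complement, in the spirit of Ref. [15], for other real critical modes of a fixed network. All proofs are in Methods.

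## II. Symmetry breaking without eigenvectors

We consider

$$\dot x_i=f(x_i)+D\sum_jA_{ij}(x_j-x_i),\qquad x_i\in\mathbb R^d,\tag{1}$$

where $f$ is $C^3$ and $D$ is a real matrix. The weight $A_{ij}\ge0$ of the link $j\to i$ includes the coupling strength, and $A_{ii}=0$. The in-degree is $k_i=\sum_jA_{ij}$. Nodes with $k_i=0$ are *leaders*, and the other $N$ nodes are *followers*.

The leaders move in phase along a hyperbolic attracting limit cycle $s(t)$ of period $T$. The deviations $y_i=x_i-s$ of the followers obey

$$\dot y_i=Jy_i-D\sum_jM_{ij}y_j+\mathcal N(y_i).\tag{2}$$

Here $J=f'(s(t))$, $\mathcal N(y)=f(s+y)-f(s)-Jy$, and $M_{ij}=k_i\delta_{ij}-A_{ij}$ is the $N\times N$ grounded Laplacian. We call a $T$-periodic solution of (2) *stable* if all its Floquet multipliers lie strictly inside the unit circle. With one leader, it is then an exponentially attracting periodic orbit of (1).

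The Master Stability Function $\Lambda(z)$ [18] is the largest real part of a Floquet exponent of

$$\dot\xi=(J-zD)\xi,\qquad z\in\mathbb C.\tag{3}$$

We work at the upper edge $\kappa_c>0$ of a band of unstable values of $z$, such as the Turing bands of limit cycles [19].

* **(H1)** At $z=\kappa_c$, Eq. (3) has the algebraically simple multiplier $1$, and its other multipliers lie inside the unit circle. We write $\lambda(z)$ for the exponent with $\lambda(\kappa_c)=0$.
* **(H2)** $\lambda'(\kappa_c)<0$.
* **(H3)** $\ell(f''(s)[p,p])\ne0$. Here $p$ and $p^*$ are real periodic solutions of (3) and of its adjoint at $\kappa_c$, and $\ell(g)=T^{-1}\int_0^Tp^*\cdot g\,dt$.

First-order perturbation gives $\ell(Dp)=-\lambda'(\kappa_c)\ell(p)\neq0$. We can therefore scale $p$ and $p^*$ so that

$$\ell(Dp)=1,\qquad \tfrac12\ell(f''(s)[p,p])=-1.\tag{4}$$

By a *component* $\mathcal C$ we mean a strongly connected component of followers. The eigenvalue of the block $M_{\mathcal C}$ with least real part is real, and we call it the Perron root $r(M_{\mathcal C})$. The smallest of these is $r(M)$. Let $S$ be the set of nodes lying in, or downstream of, a component with $r(M_{\mathcal C})<\kappa_c$.

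The *logistic profile* $v$ is the largest nonnegative solution of

$$(Mv)_i=\kappa_cv_i-v_i^2.\tag{5}$$

It can be computed by a monotone iteration, and its support is exactly $S$ (Lemma 1). Equations of this kind are familiar from population dynamics on patches [20,21]. The oscillators (1), unlike those models, need not preserve any order.

## III. Emergence of amplitude chimera states

Fix $\bar k>\kappa_c$ and a compact set $K\subset\mathbb C$ containing $\kappa_c$ such that

$$\Lambda<0\quad\text{on }K\setminus\{\kappa_c\}.\tag{6}$$

We treat two classes of networks with $k_i\le\bar k$. Neither restricts $N$.

* **Class A.** The set $K$ is the disc $|z-\bar k|\le\bar k-\kappa_c$, and the topology is arbitrary.
* **Class B.** The set $K$ is arbitrary. For a fixed $q\ge2$, each component has at most $q$ nodes and each directed path meets at most $q$ components.

A network is *within $\varepsilon_0$ of threshold* if $r(M)\ge\kappa_c-\varepsilon_0$ and the spectrum of $M$ lies within distance $\varepsilon_0$ of $K$. In class A the first condition implies the second, because the nonnegative matrix $\bar k-M$ has spectral radius $\bar k-r(M)$. We exclude the marginal case in which a component outside $S$ has Perron root exactly $\kappa_c$. Norms of periodic functions are maxima over time.

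**Theorem 1.** *Assume (H1)–(H3) and (6), and fix one of the two classes. There are $\varepsilon_0,C>0$, depending only on $f,D,s,\kappa_c$ and the class, such that the following holds for every network of the class within $\varepsilon_0$ of threshold.*

*(a) If $\varepsilon=\max_iv_i\le\varepsilon_0$, then (2) has a stable $T$-periodic solution with*

$$\|x_i-s-v_i\,p\|\le C\varepsilon\,v_i\qquad\text{for every follower }i.\tag{7}$$

*(b) Conversely, let $y$ be a stable $T$-periodic solution of (2) with $\max_i\|y_i\|\le\varepsilon_0/C$. Then $\max_iv_i\le C\max_i\|y_i\|$, and $y$ is the solution of part (a).*

The error in (7) is relative, so the law resolves every node, however small its amplitude. The nodes outside $S$ follow the leaders exactly. Every node of $S$ deviates from them, and two such nodes have different trajectories once $v_i/v_j$ differs from $1$ by more than a fixed multiple of $\varepsilon$. A nonuniform profile thus gives an amplitude chimera in the sense of Ref. [8].

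Smallness of $v$ does not require a spectral gap. Suppose that $M\phi\ge(\kappa_c-\delta)\phi$ for a positive vector $\phi$ and some $\delta>0$. Evaluating (5) where $v_i/\phi_i$ is largest gives $\max v\le\delta\max\phi/\min\phi$. For example, part (a) applies in class A whenever every follower receives weight at least $\kappa_c-\varepsilon_0$ from the leaders, however the followers are wired. The number of unstable modes can then be proportional to $N$.

The disc condition of class A is necessary, up to the borderline case $\Lambda=0$. If $\Lambda>0$ somewhere on the disc, then by continuity this also happens at a point $\bar k-ae^{2\pi\mathrm ij/N}$ with $0<a<\bar k-\kappa_c$. That point is an eigenvalue of a directed ring with weights $a$ whose nodes each receive weight $\bar k-a$ from a leader. For this ring $v=0$ but synchrony is unstable, so (a) fails.

By (H1), (H2) and Taylor's formula, the disc condition always holds when $\bar k$ is close to $\kappa_c$. For the Brusselator,

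$$f(X,Y)=\big(1-(b+1)X+cX^2Y,\;bX-cX^2Y\big),$$

it can hold with $\bar k$ as large as desired.

**Theorem 2.** *Let $s$ be a hyperbolic attracting cycle of the Brusselator on which $J_{11}$ has mean $\bar J>0$, as is the case for $b$ slightly above $1+c$. Let $\bar k>\bar J$ and $D=\mathrm{diag}(1,D_2)$. For all sufficiently large $D_2$, hypotheses (H1)–(H3) and the disc condition hold, with $\kappa_c\to\bar J$ as $D_2\to\infty$. The first component of $p$ is negative at all times.*

In this model the activator peak of node $i$ therefore lies below that of the coherent group by an amount of order $v_i$.

## IV. Does the pattern follow the critical eigenvector?

Take a chain of followers $1\to2\to3$ with weights $\kappa_c$. Node 1 receives weight $\kappa_c(1-\mu)$ from a leader and a feedback of weight $\kappa_c\mu$ from node 3. For small $\mu>0$ this network has all the features assumed in Ref. [8]. It is almost triangular, it is close to threshold, its spectrum is simple, and exactly one mode is unstable. The critical eigenvector $\phi$ and the exact solution of (5) are

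$$\phi=(\mu^{2/3},\mu^{1/3},1),\qquad v=\kappa_c\,(\mu^{4/7},\mu^{2/7},\mu^{1/7}).$$

Theorem 1 applies in class B with $K=\{\kappa_c\}$, so the true relative amplitudes are asymptotic to $(\mu^{3/7},\mu^{1/7},1)$. The eigenvector identifies the dominant node, but it underestimates the other two by factors that diverge as $\mu\to0$.

Next take a chain without feedback, with all weights equal to $\kappa_c(1-\delta)$. Equation (5) gives $v_1=\kappa_c\delta$ and $v_i^2\ge\kappa_cv_{i-1}$, hence $v_i\ge\kappa_c\delta^{2^{1-i}}$. By Theorem 1(b) in class A, about $\log_2\ln(1/\delta)$ followers suffice to rule out every small stable $T$-periodic state.

For a fixed network we can also treat critical modes other than the slowest, and either edge of a band. Assume (H1), (H3) and only $\lambda'(\kappa_c)\neq0$. Put $\tau=-\operatorname{sgn}\lambda'(\kappa_c)$ and $A=(1-\tau\delta)A^0$, so that $\delta>0$ is the unstable side.

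Call a component *critical* if $\kappa_c$ is an eigenvalue of $M^0_{\mathcal C}$. We assume that this eigenvalue is simple within each critical component, with right and left eigenvectors $\phi,\psi$ that can be scaled so that $\sum\psi_i\phi_i=\sum\psi_i\phi_i^2=1$. This is automatic for acyclic networks, and also when $\kappa_c=r(M^0)$. We assume further that $\Lambda<0$ at all other eigenvalues of $M^0$.

The *height* $h_i$ is the largest number of critical components met by a path ending at $i$. We define coefficients $a_i$ by moving downstream, with $a_i=0$ at height zero. For $i\in\mathcal C$ let $I_i=\sum_jA^0_{ij}a_j$, where $j$ runs over the nodes of greatest height among those feeding $\mathcal C$ from outside. Set

$$a_{\mathcal C}=\begin{cases}(M^0_{\mathcal C}-\kappa_c)^{-1}I,&\mathcal C\text{ not critical},\\ \tau\kappa_c\,\phi,&\mathcal C\text{ critical, of height }1,\\ \tau\sqrt{\psi\cdot I}\;\phi,&\mathcal C\text{ critical, of height}\ge2.\end{cases}\tag{8}$$

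**Theorem 3.** *There is a neighborhood of $y=0$ in which the following holds for all small $\delta>0$. If all radicands in (8) are positive, it contains exactly one stable $T$-periodic solution. This solution vanishes at height zero, and elsewhere*

$$y_i=\delta^{\,2^{1-h_i}}\big(a_ip+o(1)\big).$$

*If the first nonpositive radicand is negative, it contains no stable $T$-periodic solution.*

These exponents are those found for feedforward steady states in Refs. [14,15]. The same heights govern the Jordan structure at a Perron root [22].

With a single critical component, $a$ is the critical eigenvector. The picture of Ref. [8] is then correct as $\delta\to0$, although the bifurcation is transcritical and not a pitchfork. If $\kappa_c=r(M^0)$, then $\phi$, $\psi$ and the inverses in (8) are positive. For $\tau=1$ the onset is then always continuous. For $\tau=-1$ it is abrupt as soon as one critical component lies downstream of another, so the sign in (H2) cannot be dropped from Theorem 1.

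## V. Discussion and conclusions

For the instability of the slowest mode, we have proved that the chimeras proposed in Ref. [8] exist, are stable and are unique near synchrony. The coherent set is fixed by reachability, and the amplitudes are fixed by Eq. (5). The kinetics enters the leading term only through the number $\kappa_c$ and the waveform $p$. One formula covers the eigenvector regime, the amplified regime of feedforward networks, weak feedback, and large networks without a spectral gap.

The results have limits. The constants are not explicit, and they depend on the bound for the in-degrees. Uniqueness concerns stable $T$-periodic states near synchrony, and we make no claim about basins of attraction or distant attractors. For modes other than the slowest we have only the fixed-network Theorem 3. Oscillons, which arise from oscillatory instabilities, and leaders with different phases are not treated.

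## Methods

Let $\mathcal X$ and $\mathcal X^1$ be the spaces of continuous and of $C^1$ $T$-periodic functions with values in $\mathbb C^d$. For $y\in\mathcal X^N$ we write $|y|=(\|y_i\|)_i$. Products, absolute values and inequalities of vectors are entrywise, as are absolute values and inequalities of matrices. A vector added to a matrix stands for a diagonal matrix. For $m\ge0$, $\|y\|_m$ is the least $\gamma$ with $|y|\le\gamma m$. This weighting is the familiar ground-state, or Doob, transform. In the proof of Theorem 1, no constant depends on the individual network.

We use the following facts about real matrices $Z$ with nonpositive off-diagonal entries [23].

* The root $r(Z)$ is continuous, and nondecreasing in the diagonal entries.
* If $Z$ is irreducible, $r(Z)$ is simple and has positive left and right eigenvectors.
* If $r(Z)>0$, in particular if $Zm>0$ for some $m>0$, then $Z^{-1}$ is nonnegative with positive diagonal.
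* If $r(Z)>0$ and $Z$ has order at most $q$, where $q\ge2$, its eigenvalues satisfy $|\arg z|\le\pi/2-\pi/q$ [24].

### A. The logistic profile

This lemma is standard monotone iteration [20].

**Lemma 1.** *Equation (5) has a nonnegative solution $v$ that dominates every $u\ge0$ with $Mu\le\kappa_cu-u^2$. Its support is $S$.*

*Proof.* The map $u\mapsto u+(\kappa_cu-u^2-Mu)/(\bar k+\kappa_c)$ preserves the cube $[0,\kappa_c]^N$ and its order. Its iterates from the top corner decrease to a solution $v$. A nonnegative subsolution lies in the cube, since $(Mu)_i\ge0$ at its largest entry. It therefore stays below all the iterates.

If $r(M_{\mathcal C})<\kappa_c$, a small Perron vector of $M_{\mathcal C}$, extended by zero, is a subsolution. Thus $v>0$ on $\mathcal C$. Also $v_i=0$ forces $\sum_jA_{ij}v_j=0$, so zeros propagate upstream and $v>0$ on $S$. Conversely, on a most upstream component where $v\ne0$ we have $M_{\mathcal C}v=\kappa_cv-v^2$. Pairing with the left Perron vector gives $r(M_{\mathcal C})<\kappa_c$. ∎

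### B. Separating the critical direction

The operator $\mathcal L(z,\sigma)=\partial_t+\sigma-J+zD:\mathcal X^1\to\mathcal X$ is Fredholm of index zero. It is invertible unless $e^{\sigma T}$ is a multiplier of (3).

For small $\sigma$ let $\kappa(\sigma)$ be the local inverse of $\lambda$. Choose a kernel vector $p_\sigma$ and a cokernel functional $\ell_\sigma$ of $\mathcal L(\kappa(\sigma),\sigma)$. We take them holomorphic in $\sigma$ and real for real $\sigma$, with $p_0=p$, $\ell_0=\ell$ and $\ell_\sigma Dp_\sigma=1$. Then

$$\mathcal Lp_\sigma=(z-\kappa(\sigma))Dp_\sigma,\qquad \ell_\sigma\mathcal L=(z-\kappa(\sigma))\ell_\sigma D.\tag{9}$$

**Lemma 2.** *The operator $G(z,\sigma)=\mathcal L^{-1}-p_\sigma\ell_\sigma/(z-\kappa(\sigma))$ extends holomorphically to a neighborhood of $K\times\{0\}$, and*

$$\mathcal LG=1-Dp_\sigma\ell_\sigma,\qquad G\mathcal L=1-p_\sigma\ell_\sigma D.\tag{10}$$

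*Proof.* Where $\mathcal L$ is invertible, (9) gives (10) and $\ell_\sigma DG=0$. By (6), only the point $(\kappa_c,0)$ needs attention. Put $\tilde{\mathcal L}=\mathcal L+Dp_\sigma\ell_\sigma D$. If $\tilde{\mathcal L}\xi=0$ at that point, applying $\ell$ gives $\ell D\xi=0$. Then $\mathcal L\xi=0$, so $\xi$ is a multiple of $p$ and must vanish. Hence $\tilde{\mathcal L}$ is invertible nearby, and $G=\tilde{\mathcal L}^{-1}(1-Dp_\sigma\ell_\sigma)$ is the extension. ∎

### C. Two estimates that are uniform over networks

On a component $\mathcal C$ put $H=M_{\mathcal C}-\kappa_c+2v$. Let $m=v|_{\mathcal C}$ if $\mathcal C\subset S$, and let $m$ be the Perron vector of $M_{\mathcal C}$ otherwise. By (5) and the exclusion of the marginal case,

$$m>0,\qquad Hm>0,\qquad Hm\ge vm.\tag{11}$$

**Lemma 3.** *There are $\sigma_0,R>0$ such that, for $|\sigma|\le\sigma_0$ and $\operatorname{Re}\sigma\ge0$,*

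$$|(M_{\mathcal C}+2v-\kappa(\sigma))a|\le\gamma\,Hm\quad\Longrightarrow\quad\|a\|_m\le R\gamma.$$

*Proof. Class A.* Since $\Lambda(\kappa(\sigma))\ge0$, condition (6) gives $|\bar k-\kappa(\sigma)|\ge\bar k-\kappa_c$. For small $\sigma_0$ the argument of $\bar k-\kappa(\sigma)$ has cosine at least $3/4$. Therefore

$$|\bar k-\kappa(\sigma)+2v_i|\ge\bar k-\kappa_c+\tfrac32v_i.$$

The matrix $\bar k-M_{\mathcal C}$ is nonnegative and maps $m$ to $(\bar k-\kappa_c+2v)m-Hm$. At a node where $|a_i|/m_i$ attains its maximum $\alpha$, we obtain

$$(\bar k-\kappa_c+\tfrac32v_i)\,\alpha m_i\le\alpha\big[(\bar k-\kappa_c+2v_i)m_i-(Hm)_i\big]+\gamma(Hm)_i.$$

By (11), $\alpha\le2\gamma$.

*Class B.* Put $\zeta=\kappa(\sigma)-\kappa_c$ and $\hat H=\mathrm{diag}(m)^{-1}H\,\mathrm{diag}(m)$. We have $H^{-1}\ge0$ and $(H-\zeta)^{-1}=[1+\zeta(H-\zeta)^{-1}]H^{-1}$. So it suffices to bound $\zeta(\hat H-\zeta)^{-1}$ in the maximum norm when $\zeta\ne0$. With $\theta=\zeta/|\zeta|$ and $E=(1+\hat H/|\zeta|)^{-1}$,

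$$\zeta(\hat H-\zeta)^{-1}=\theta E\,[1-(1+\theta)E]^{-1}.$$

The entries of $E$ lie in $[0,1]$, because $\hat H$ has positive row sums. The bracket has eigenvalues $(h-\theta)/(1+h)$, where $h$ runs over the eigenvalues of $\hat H/|\zeta|$. These satisfy $|\arg h|\le\pi/2-\pi/q$. By (H2), $\operatorname{Re}\zeta\le C|\zeta|^2$, so $|\arg\theta|\ge\pi/2-\pi/(2q)$ for small $\sigma_0$. Each eigenvalue of the bracket therefore has modulus at least $\sin(\pi/4q)$. Cramer's rule now gives a bound depending only on $q$. ∎

We fix the remaining constants in the following order. First we decrease $\sigma_0$ so that $G$ is holomorphic near $K\times\{|\sigma|\le\sigma_0\}$ and, using (4),

$$|\ell_\sigma f''[p,p_\sigma]+2|\le\frac1{2R}\qquad(|\sigma|\le\sigma_0).\tag{12}$$

Let $\Sigma$ be the compact set of $\sigma$ with $|\sigma|\ge\sigma_0$, $|\operatorname{Im}\sigma|\le\pi/T$ and $0\le\operatorname{Re}\sigma\le\|J\|+2\bar k\|D\|+1$. By (H1) and (6), $\mathcal L$ is invertible on $K\times\Sigma$.

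Next we choose $\rho>0$ so that $G$ (for $|\sigma|\le\sigma_0$) and $\mathcal L^{-1}$ (for $\sigma\in\Sigma$) are holomorphic and uniformly bounded for $z$ within $2\rho$ of $K$. The constant $\varepsilon_0\le\rho/2$ is chosen last.

The matrix $Q=(M-\kappa_c+\rho)^{-1}$ is nonnegative, so for any vector $m\ge0$,

$$(M-\kappa_c)m\ge-\tfrac\rho2m\quad\Longrightarrow\quad Qm\le\tfrac2\rho m.\tag{13}$$

The unweighted norm of $Q$ can grow exponentially with $N$, and we never use it. We write $\mathcal L(M,\sigma)=\partial_t+\sigma-J+M\otimes D$.

**Lemma 4.** *For $\sigma\in\Sigma$ we have $|\mathcal L(M,\sigma)^{-1}g|\le CQ|g|$. For $|\sigma|\le\sigma_0$ there is an operator $G(M,\sigma)$ with $|G(M,\sigma)g|\le CQ|g|$, such that $\mathcal L(M,\sigma)\xi=g$ holds if and only if*

$$\xi=ap_\sigma+G(M,\sigma)g,\qquad(M-\kappa(\sigma))a=\ell_\sigma g\tag{14}$$

*for some $a\in\mathbb C^N$. In that case $a=\ell_\sigma D\xi$. The same statements, and (13), hold for the restriction of $M$ to any union of components.*

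*Proof.* Let $P=\bar k-M\ge0$, so that $Q=\sum_{j\ge0}P^j/(\bar k-\kappa_c+\rho)^{j+1}$. We claim that

$$|(z-M)^{-1}|\le CQ\qquad\text{when }\rho\le\operatorname{dist}(z,K)\le2\rho.\tag{15}$$

In class A, $|z-\bar k|\ge\bar k-\kappa_c+\rho$, and the Neumann series of $(z-\bar k+P)^{-1}$ gives (15) with $C=1$.

In class B, every eigenvalue is at distance at least $\rho/2$ from $z$. By the Cayley–Hamilton theorem, each $(z-M_{\mathcal C})^{-1}$ is a polynomial in $P_{\mathcal C}$ of degree less than $q$ with bounded coefficients. The expansion of $(z-M)^{-1}$ in the links between components stops after $q$ terms. Hence $|(z-M)^{-1}|\le C(1+P)^{q^2}$, which the series for $Q$ dominates up to a constant.

For $F=G$ or $F=\mathcal L^{-1}$ define

$$F(M,\sigma)=\frac1{2\pi\mathrm i}\oint(z-M)^{-1}\otimes F(z,\sigma)\,dz,$$

along a fixed cycle in the region of (15) that surrounds the $\rho$-neighborhood of $K$. The bounds follow from (15). Since $M(z-M)^{-1}=z(z-M)^{-1}-1$, this substitution respects multiplication by $\mathcal L$ on either side. So it yields the inverse of $\mathcal L(M,\sigma)$ for $\sigma\in\Sigma$, and (9) and (10) hold with $M$ in place of $z$. This gives (14). A restriction to a union of components inherits every property used. ∎

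### D. Proof of Theorem 1(a)

*Existence.* No link leaves $S$. We may therefore set $y=0$ outside $S$ and restrict $M$ to $S$. There $H=M-\kappa_c+2v$ satisfies $Hv=v^2>0$, so

$$H^{-1}\ge0,\qquad H^{-1}v^2=v.\tag{16}$$

This identity takes the place of a spectral gap. By (5) and (14) with $\sigma=0$, the real periodic solutions $y=up+w$ of (2) correspond to the fixed points of

$$\tilde u=v+H^{-1}\big[\mathcal R(u,w)-(u-v)^2\big],\qquad\tilde w=G(M,0)\,\mathcal N(up+w),\tag{17}$$

where $\mathcal R(u,w)=\ell\mathcal N(up+w)+u^2$. By (4) and Taylor's formula, at each node

$$|\mathcal R(v,0)|\le Cv^3,\qquad|\partial_u\mathcal R|\le C(|w|+|y|^2),\qquad|\partial_w\mathcal R|+|\mathcal N'(y)|\le C|y|.$$

Also $Qv\le Cv$ by (5) and (13).

Use the norm $\max(\|u\|_v,L\|w\|_v)$ with $L\ge1$, and consider the ball of radius $1/8$ around $(v,0)$. In this ball $|y|\le Cv$. By (16), the first component of (17) has Lipschitz constant at most $\frac14+C(L^{-1}+\varepsilon)$. By Lemma 4, the second has Lipschitz constant at most $CL\varepsilon$. The center moves by at most $CL\varepsilon$.

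Choose $L$ large and then $\varepsilon_0$ small. The map is then a contraction of the ball with constant $1/2$. Its unique fixed point lies within $O(\varepsilon)$ of the center, which is (7).

*Stability.* The variational equation is block triangular, so it suffices to treat one component, with $H$ and $m$ as in (11). By (7),

$$W_i:=\mathcal N'(y_i)=v_if''[p,\cdot\,]+O(\varepsilon v_i).$$

A multiplier of modulus at least one gives a periodic $\xi\ne0$ with $\mathcal L(M_{\mathcal C},\sigma)\xi=W\xi$, where $\operatorname{Re}\sigma\ge0$ and $|\operatorname{Im}\sigma|\le\pi/T$. Gronwall's inequality in the maximum norm bounds $\operatorname{Re}\sigma$, so either $\sigma\in\Sigma$ or $|\sigma|\le\sigma_0$. Note that $Qm\le Cm$ by (11) and (13).

If $\sigma\in\Sigma$, Lemma 4 gives $\|\xi\|_m\le C\varepsilon\|\xi\|_m$, which is impossible.

If $|\sigma|\le\sigma_0$, the first equation of (14) gives $\|\xi-ap_\sigma\|_m\le C\varepsilon\|a\|_m$. The second, together with (12), gives

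$$|(M_{\mathcal C}+2v-\kappa(\sigma))a|=|\ell_\sigma W\xi+2va|\le\Big(\frac1{2R}+C\varepsilon\Big)\|a\|_m\,vm.$$

By (11) and Lemma 3, $\|a\|_m\le(\frac12+CR\varepsilon)\|a\|_m$. Hence $a=0$ and $\xi=0$, a contradiction. ∎

### E. Proof of Theorem 1(b)

Let $y$ be a stable solution, and now write $\varepsilon=\max_i\|y_i\|\le\varepsilon_0$. Put $u=\ell Dy$, $w=y-up$ and $W=\mathcal N'(y)$. Lemma 4 gives

$$(M-\kappa_c)u=\ell\mathcal N(y),\qquad|w|\le CQ|y|^2,\qquad|u|+|w|\le C|y|.\tag{18}$$

Define $\omega^0=-\ell(Wp)$ and $\omega=\omega^0+\eta|y|$. The constant $\eta\in(0,1]$ depends only on the kinetics. It is fixed in Step 2, before $\varepsilon_0$.

*Step 1: stability implies $r(M+\omega)>\kappa_c$.* Suppose that $r(M_{\mathcal C}+\omega)\le\kappa_c$ on some component. Let $\nu$ range over the box $|\nu-\omega^0|\le\eta|y|$ of real vectors on $\mathcal C$. Then $r(M_{\mathcal C}+\nu)\in[\kappa_c-C\varepsilon_0,\kappa_c]$. By (H2) this root equals $\kappa(\sigma)$ for some $\sigma\in[0,C\varepsilon_0]$.

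The normalized Perron vector $m$ of $M_{\mathcal C}+\nu$ satisfies the premise of (13). A Neumann series in the norm $\|\cdot\|_m$ therefore solves

$$\xi=mp_\sigma+G(M_{\mathcal C},\sigma)W\xi,$$

and $\xi_i=m_i(p+O(\varepsilon_0))$ is real. Set

$$\tilde\nu_i=-\ell_\sigma(W_i\xi_i)/m_i=\omega^0_i+O(\varepsilon_0\|y_i\|).$$

For small $\varepsilon_0$, the continuous map $\nu\mapsto\tilde\nu$ sends the box into itself. By Brouwer's theorem it has a fixed point. There $(M_{\mathcal C}-\kappa(\sigma))m=-\nu m=\ell_\sigma W\xi$, so (14) gives $\mathcal L(M_{\mathcal C},\sigma)\xi=W\xi$. Thus $e^{\sigma T}\ge1$ is a multiplier, contrary to stability.

*Step 2: $u$ is nonnegative and dominates $w$.* By Step 1, $H_*=M-\kappa_c+\omega$ has a nonnegative inverse with positive diagonal. Let $B=\frac12\ell f''[\cdot,\cdot]$. Since $B(p,p)=-1$, we have $B(y,y)-2uB(y,p)=u^2+B(w,w)$. Hence (18) yields

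$$H_*u=u^2+B(w,w)+O\big((\eta+\varepsilon)|y|^2\big).$$

Because $|y|^2\le C(u^2+|w|^2)$, we can fix $\eta$ so small that, for some $c_0>0$ and all small $\varepsilon$,

$$c_0|y|^2-C|w|^2\le H_*u\le C|y|^2.\tag{19}$$

For small $\varepsilon_0$ we have $|\omega|\le\rho/2$. The resolvent identities

$$H_*^{-1}-Q=H_*^{-1}(\rho-\omega)Q=Q(\rho-\omega)H_*^{-1}$$

then show that $H_*^{-1}Q$ and $QH_*^{-1}$ are both at most $(2/\rho)H_*^{-1}$.

Put $m=H_*^{-1}|y|^2$. By (18), $|w|^2\le C\varepsilon Q|y|^2$, so $H_*^{-1}|w|^2\le C\varepsilon m$. Applying $H_*^{-1}$ to (19) gives

$$\tfrac12c_0m\le u\le Cm.$$

Moreover $Qm\le Cm$. The norm $\|w\|_m$ is finite, because $m_i>0$ wherever $y_i\ne0$. Thus (18) gives

$$\|w\|_m\le C\varepsilon\|y\|_m\le C\varepsilon(1+\|w\|_m).$$

We conclude that $u\ge0$ and $|w|\le C\varepsilon u$.

*Step 3: comparison with $v$.* The first equation of (18) now reads

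$$(M-\kappa_c)u=-\vartheta u^2,\qquad|\vartheta_i-1|\le C\varepsilon.$$

So $(1-C\varepsilon)u$ is a subsolution of (5), and $(1-C\varepsilon)u\le v$ by Lemma 1. In particular $y=0$ outside $S$.

Zeros of $u$ propagate upstream. If $u$ vanished at a node of $S$, then $y$ and $\omega$ would vanish on a component with $r(M_{\mathcal C})<\kappa_c$, against Step 1. So if $S$ is nonempty, $t=\min_Su_i/v_i$ is positive. At a minimizing node,

$$0\ge\big((M-\kappa_c)(u-tv)\big)_i=tv_i^2(1-\vartheta_it),$$

and therefore $t\ge1/(1+C\varepsilon)$.

Hence $|u-v|+|w|\le C\varepsilon v$ and $\max v\le C\varepsilon$. If $C\varepsilon\le\varepsilon_0$, the pair $(u,w)$ is a fixed point of (17) inside the contraction ball. It is thus the solution of part (a). ∎

### F. Proof of Theorem 2

At the equilibrium $(1,b/c)$ we have $J_{11}=b-1$. The Hopf bifurcation at $b=1+c$ is supercritical [25], so the small cycle born there is hyperbolic, attracting and has $\bar J>0$.

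Let $z$ range over a closed disc in $\operatorname{Re}z>0$ slightly larger than $|z-\bar k|\le\bar k-\bar J$. The term $-zD$ is dissipative, so solutions of (3) with unit initial data are bounded on $[0,T]$ uniformly in $D_2$. Variation of constants gives $\xi_2(t)=e^{-zD_2t}\xi_2(0)+O(1/D_2)$. Inserting this in the first equation shows that the monodromy matrix is

$$\mathrm{diag}\big(e^{T(\bar J-z)},0\big)+O(1/D_2),$$

uniformly in $z$. One multiplier tends to zero. The other is simple, and by Cauchy's estimates its exponent $\lambda(z)$ tends to $\bar J-z$ with all derivatives on smaller discs. It is real on the real axis, so it has a real zero $\kappa_c\to\bar J$ with $\lambda'(\kappa_c)\to-1$. This proves (H1) and (H2).

On $K$ we have $\operatorname{Re}(z-\kappa_c)\ge|z-\kappa_c|^2/(2\bar k)$. Therefore

$$\operatorname{Re}\lambda(z)\le\Big(-\frac1{4\bar k}+o(1)\Big)|z-\kappa_c|^2,$$

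which proves (6).

Let $\chi(t)=\exp\int_0^t(J_{11}-\bar J)$, a positive periodic function. Apply the same estimates to (3) and to its time-reversed adjoint. Up to scaling, they give $p\to(\chi,0)$ and $p^*\to(1/\chi,0)$ uniformly. Thus $\ell(Dp)=-\lambda'(\kappa_c)\ell(p)\to1$, while $\frac12\ell f''[p,p]$ tends to the mean of $cY\chi$, which is positive. This proves (H3). The normalization (4) then multiplies $p$ by a negative number. ∎

### G. Proof of Theorem 3

Here constants may depend on the network. A solution is stable exactly when every diagonal block of its variational equation is stable. We can therefore proceed downstream by induction. On $\mathcal C$ the equation is

$$\mathcal L(M_{\mathcal C},0)y=\mathcal N(y)+F,\qquad F_i=D\sum_{j\notin\mathcal C}A_{ij}y_j.$$

Let $h$ be the greatest height feeding $\mathcal C$. By induction, $F=0$ if $h=0$. Otherwise $F=\delta^\beta(I\,Dp+o(1))$ with $\beta=2^{1-h}\le1$.

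If $\mathcal C$ is not critical, the implicit function theorem gives a unique small solution, and it is stable. It vanishes when $F=0$. Otherwise (9) shows that it equals $\delta^\beta((M^0_{\mathcal C}-\kappa_c)^{-1}I\,p+o(1))$.

If $\mathcal C$ is critical, $\mathcal L(M^0_{\mathcal C},0)$ has kernel $\phi p$ and cokernel $\psi\cdot\ell$. Put $\alpha=\psi\cdot\ell Dy$. Lyapunov–Schmidt reduction gives $y=\alpha\phi p+O(\alpha^2+\delta|\alpha|+\|F\|)$ and

$$\alpha^2-\tau\kappa_c\delta\alpha-\psi\cdot\ell F=O\big((|\alpha|+\|F\|)(\alpha^2+\delta|\alpha|+\|F\|)\big).$$

The difference of the two sides is $C^2$ and strictly convex in $\alpha$ near the origin, so there are at most two small roots. There are three cases.

* If $F=0$, the roots are $0$ and $\tau\kappa_c\delta(1+o(1))$.
* If $\psi\cdot I>0$, they are $\pm\delta^{\beta/2}(\sqrt{\psi\cdot I}+o(1))$.
* If $\psi\cdot I<0$, there is no root in a fixed neighborhood of zero.

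First-order perturbation of the simple critical Floquet exponent gives the value

$$\lambda'(\kappa_c)(2\alpha-\tau\kappa_c\delta)+O(\alpha^2+\delta^2+\|F\|),$$

and the other exponents keep negative real parts. In the first two cases exactly one root is therefore stable, and it is the one in (8). ∎

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201(R) (2011).

[4] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015); C. Bick and P. Ashwin, arXiv:1509.08824.

[5] A. Zakharova, M. Kapeller and E. Schöll, Phys. Rev. Lett. **112**, 154101 (2014).

[6] M. Asllani, R. Lambiotte and T. Carletti, Sci. Adv. **4**, eaau9403 (2018).

[7] J. D. O'Brien, K. A. Oliveira, J. P. Gleeson and M. Asllani, Phys. Rev. Res. **3**, 023117 (2021).

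[8] R. Muolo, J. D. O'Brien, T. Carletti and M. Asllani, *Persistence of chimera states and the challenge for synchronization in real-world networks*, arXiv:2306.00237.

[9] M. Asllani and A. Arenas, arXiv:2412.05504.

[10] H. Qian, B. Casiday, G. Hood and M. Asllani, arXiv:2606.01735.

[11] H. Nakao, Eur. Phys. J. Spec. Top. **223**, 2411 (2014); S. Contemori, F. Di Patti, D. Fanelli and F. Miele, Phys. Rev. E **93**, 032317 (2016).

[12] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **52**, 161 (1973).

[13] P. Gandhi, M. Golubitsky, C. Postlethwaite, I. Stewart and Y. Wang, SIAM J. Appl. Dyn. Syst. **19**, 366 (2020).

[14] B. Rink and J. Sanders, SIAM J. Appl. Dyn. Syst. **12**, 1135 (2013).

[15] S. von der Gracht, E. Nijholt and B. Rink, *Amplified steady state bifurcations in feedforward networks*, arXiv:2105.02547.

[16] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **132**, 139 (1990).

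[17] M. McCormack, G. P. Chini and R. R. Kerswell, arXiv:2606.23059.

[18] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[19] J. D. Challenger, R. Burioni and D. Fanelli, arXiv:1411.7178.

[20] H. L. Smith, *Monotone Dynamical Systems* (AMS, 1995).

[21] P. Du and M. Y. Li, Physica D **286–287**, 32 (2014).

[22] U. G. Rothblum, Linear Algebra Appl. **12**, 281 (1975).

[23] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, 1994).

[24] R. B. Kellogg, Numer. Math. **19**, 170 (1972). The bound goes back to Dmitriev and Dynkin.

[25] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
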